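# Sharp finite element rates for line Dirac sources with rough densities on curved fractures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Wan, Yin and Zhao proved that finite elements of degree $m$ with $N$ unknowns approximate the solution of $-\Delta u=\delta_\gamma$ at rate $N^{-m/2}$ when $\gamma$ is a segment. We determine the best possible rate for $-\Delta u=q\delta_\Gamma$, where $\Gamma$ is a network of smooth arcs and $q\in H^s$, $s\ge0$. It is $N^{-\min(m,2s+1)/2}$, multiplied by $(\log N)^{m/2}$ exactly when $m=2s+1$. Explicit meshes independent of $q$ attain this rate. The lower bound also covers adapted, anisotropic, curved and discontinuous elements. At the critical smoothness we characterize the densities for which the full rate survives.

## 1. The problem and previous results

Let $\Omega\subset\mathbb R^2$ be a Lipschitz polygon of diameter at most $1$, and let $\Gamma$ be a finite union of arcs. For $q\in L^2(\Gamma)$, define $u\in H_0^1(\Omega)$ by
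$$\int_\Omega\nabla u\cdot\nabla v=\int_\Gamma qv\,ds\qquad\text{for all }v\in H^1_0(\Omega).$$
The best previous results known to me are the following.

- Li, Wan, Yin and Zhao [1, Theorem 4.7] obtain the energy error $O(N^{-m/2})$ on graded meshes for one segment and $q=1$. Their Remark 4.8 notes the extension to several segments and leaves smooth curves and $q\in L^2$ open.
- Cao, Li, Yi and Yin [2] treat several segments with $q\in H^s$. The rate they state for fitted quasi-uniform meshes is at best $h^{\min(s+1/2,1)}$, which is $N^{-1/4}$ for $q\in L^2$. They observe optimal adaptive rates numerically and leave curves to future work.
- For smooth closed interfaces, methods of order $m$ are known [3, 4]. They assume at least piecewise $H^{m+1}$ regularity of $u$, and hence $q\in H^{m-1/2}$.
- Adaptive linear elements for sources on curves are analysed in [5, 6], with rates expressed through the approximation class of $u$. Optimal estimates away from the source are proved in [7].

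Our meshes use an idea from boundary value problems: concentrate the elements along the set where a harmonic function is rough. Khoromskij and Melenk [8] do this with unbounded polynomial degree, and Pfefferer and Winkler [9] with linear elements. Its regularity counterpart is the theorem of Dahlke and DeVore [10]. The square-root dependence on the interface mismatch appears in [3], and grading by bisection follows [11]. The role of $L^\tau$ norms of derivatives, and the rate $N^{-1}$ for jumps along curves, are familiar in adaptive approximation [12].

## 2. New results

**Geometry.** Except in Theorem 4, we assume that $\Gamma$ is resolved by a curved triangulation. That is, we are given a conforming triangulation $\mathcal T_0$ of $\Omega$ and a bi-Lipschitz map $\Phi$ of $\mathbb R^2$ which is the identity outside $\Omega$ and is $C^\infty$ on each closed triangle of $\mathcal T_0$. The set $\Gamma$ is a nonempty union of images $\gamma_1,\dots,\gamma_L$ of interior edges.

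This is the usual setting for curved elements [13]. It describes smooth arcs that meet each other and $\partial\Omega$ at nonzero angles. For polygonal $\Gamma$, take $\Phi=\mathrm{id}$. We put
$$\|q\|_s^2=\sum_l\|q\|^2_{H^s(\gamma_l)},$$
with no condition at tips or junctions.

**Spaces.** Let $\mathcal T_N$ refine $\mathcal T_0$. For $1\le k<\infty$, let $\Phi_N$ be the Lagrange interpolant of $\Phi$ of degree $k$ on $\mathcal T_N$. For $k=\infty$, let $\Phi_N=\Phi$. Let $u_N$ be the Galerkin solution, with exact integration, in
$$V_N=\{v\circ\Phi_N^{-1}:\ v\in H_0^1(\Omega),\ v|_T\in P_m\text{ for all }T\in\mathcal T_N\}.$$
For $k=1$ this is the ordinary Lagrange space on straight triangles. Define
$$\varepsilon_{m,s}(N)=\begin{cases}N^{-m/2},&2s+1>m,\\ (N^{-1}\log N)^{m/2},&2s+1=m,\\ N^{-s-1/2},&2s+1<m.\end{cases}$$
Throughout, $m\ge1$, $s\ge0$, and $N$ is sufficiently large. Constants are independent of $N$ and, except in Theorem 3, of $q$.

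**Theorem 1 (upper bound).** The meshes $\mathcal T_N$ of Section 3 are shape regular, do not depend on $q$, and have at most $CN$ triangles. Moreover,
$$\|u-u_N\|_{H^1(\Omega)}\le C\big(\varepsilon_{m,s}(N)+N^{-(k+1)/2}\big)\|q\|_s .$$
The second term is absent if $k=\infty$ or $\Phi=\mathrm{id}$.

Thus the bound $C(\dim V_N)^{-m/2}$ of [1] holds on curved networks whenever $s>(m-1)/2$ and $k\ge m-1$. This threshold is less than half the smoothness $m-1/2$ required by piecewise $H^{m+1}$ regularity. In particular, quadratic elements on straight triangles attain their full rate on curved fractures.

For the lower bounds, fix any $\Lambda\ge1$. A *cell* is a set $\Theta(T)$, where $T$ is a closed triangle of arbitrary shape and $\Theta$ is a smooth $\Lambda$-bi-Lipschitz map with $|D^i\Theta|\le\Lambda$ for $1\le i\le m+1$. An *$N$-cell approximant* is a function $v$ on a partition of $\Omega$ into at most $N$ non-overlapping cells, with $v\circ\Theta\in P_m$ on each cell. Set
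$$\sigma_N(u)=\inf_v\|\nabla(u-v)\|_{L^2(\Omega)},$$
where the gradient is taken cell by cell. No conformity, continuity or angle condition is imposed. For large $\Lambda$, the spaces above are of this kind.

**Theorem 2 (lower bounds).**

(a) For every large $N$ there is $q$ with $\|q\|_s\le1$ and $\sigma_N(u)\ge c\,\varepsilon_{m,s}(N)$.

(b) If $2s+1=m$, there is a single $q$ with $\|q\|_s\le 1$ such that $\sigma_N(u)\ge c\,\varepsilon_{m,s}(N)/\log\log N$ for all large $N$.

(c) If $q=1$ and some $\gamma_l$ is not straight, then every piecewise polynomial $v$ of degree $m$ on $N$ straight triangles satisfies $\|\nabla(u-v)\|_{L^2}\ge c/N$.

Hence Theorem 1 is sharp whenever $k=1$ or $k+1\ge\min(m,2s+1)$. I do not claim sharpness for the remaining $k$.

This settles the case $q\in L^2$ raised in [1]. The best rate is $\sqrt{\log N/N}$ for $m=1$ and $N^{-1/2}$ for $m\ge2$. So the rate of [1] fails for general $L^2$ densities, even for linear elements and one segment. The next theorem says exactly when it holds at the critical smoothness.

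**Theorem 3 (individual densities).** Let $s=(m-1)/2$ and $\|q\|_s<\infty$. Put
$$I(u)=\int_{\Omega\setminus\Gamma}|D^{m+1}u|^{2/(m+1)}.$$

(a) If $I(u)<\infty$ and $k\ge m-1$, there are bisection refinements of $\mathcal T_0$ with $O(N)$ triangles and Galerkin error $O(N^{-m/2})$.

(b) If $I(u)=\infty$, then $N^{m/2}\sigma_N(u)\to\infty$.

If $\Gamma\Subset\Omega$, then $I(u)<\infty$ if and only if $z\mapsto\int_\Gamma q(\zeta)(z-\zeta)^{-m-1}ds(\zeta)$ belongs to $L^{2/(m+1)}(\Omega)$.

Finally, $L^2$ densities require neither smooth curves nor fitted meshes.

**Theorem 4 (Lipschitz fractures).** Let $\Gamma\Subset\Omega$ be a finite union of compact Lipschitz graphs, which may cross or touch in any way. Apply Section 3 with $s=0$, $\Phi=\mathrm{id}$ and any $\mathcal T_0$. Then $\#\mathcal T_N\le CN$ and
$$\|u-u_N\|_{H^1(\Omega)}\le C\varepsilon_{m,0}(N)\|q\|_{L^2(\Gamma)}.$$

## 3. The meshes

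Let $\mathcal V$ be the image under $\Phi$ of the vertices of $\mathcal T_0$. Put
$$\rho(x)=\operatorname{dist}(x,\mathcal V),\qquad d(x)=\operatorname{dist}(x,\Gamma\cup\mathcal V),$$
and define the shells $S_j=\{x\in\Omega:2^{-j-1}<\rho(x)\le2^{-j}\}$ for $j\ge0$. Set
$$\theta=\max\Big\{\frac14,\ 1-\frac{2s+1}{2m}\Big\},\qquad J=\lceil2m\log_2N\rceil,\qquad n_j=\frac N{(1+j)^2}.$$
Note that $\min_{j<J}n_j\to\infty$ as $N\to\infty$.

Let $\mu_n=\varepsilon_{m,s}(n)^{1/m}$. This equals $n^{-1/2}$, $(n^{-1}\log n)^{1/2}$ or $n^{\theta-1}$ according as $\theta<\frac12$, $\theta=\frac12$ or $\theta>\frac12$. For $n\ge3$ and $j<J$ we therefore have
$$\mu_n\ge\max(n^{-1/2},n^{\theta-1}),\qquad \mu_{n_j}\le(1+j)\mu_N.\tag{1}$$
Define
$$g_n(y)=\begin{cases}1/n,&0\le y\le1/n,\\ \min(y,\mu_ny^\theta),&1/n<y\le1.\end{cases}$$
Then $1/n\le g_n\le\mu_n$, and $g_n(y)\ge\min(y,\mu_ny^\theta)$ for all $y\in[0,1]$. The target mesh size is
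$$h(x)=2^{-j}g_{n_j}(2^jd(x))\quad(x\in S_j,\ j<J),\qquad h(x)=2^{-J}\quad(\rho(x)\le2^{-J}).$$

For a triangle $T$, let $x_T$ be the image of its barycentre under $\Phi$, and let $h_T=\operatorname{Lip}(\Phi)\operatorname{diam}T$. Starting from $\mathcal T_0$, mark every triangle with
$$10h_T>h(x_T).\tag{2}$$
Refine by newest vertex bisection with conforming closure, and repeat until no triangle is marked. The result is $\mathcal T_N$.

Such meshes are uniformly shape regular, and $\#\mathcal T_N-\#\mathcal T_0$ is at most a constant times the total number of marked triangles [14, 15]. So the next lemma gives termination and $\#\mathcal T_N\le CN$.

**Lemma 5.** At most $CN$ bisection descendants of $\mathcal T_0$ satisfy (2).

*Proof.* Triangles of generation $\ell$ have disjoint interiors, and satisfy $h_T\simeq2^{-\ell/2}$ and $|\Phi(T)|\simeq2^{-\ell}$. Let $T$ be such a triangle satisfying (2).

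Suppose that $\rho(x_T)\le2^{-J}$, or that $x_T\in S_j$ with $\ell/2\le j<J$. Then $\ell\le2J+C$ and $\Phi(T)\subset\{\rho\le C2^{-\ell/2}\}$. There are $O(J)$ such triangles.

Otherwise $x_T\in S_j$ with $j<J$ and $\eta:=2^{j-\ell/2}<1$. Write $R=2^{-j}$ and $n=n_j$. By (2), $g_n(d(x_T)/R)\lesssim\eta$. Hence $\eta\ge c/n$, and
$$\Phi(T)\subset\{\rho\le CR,\ d\le CyR\},\qquad y=\eta+\min\{1,(\eta/\mu_n)^{1/\theta}\}.$$
This set has area $O(yR^2)$, so it contains $O(y\eta^{-2})$ triangles of generation $\ell$. Summing over the geometric sequence of values $\eta$ gives at most a constant times
$$n+\mu_n^{-2}+\mu_n^{-1/\theta}\sum_{c/n\le\eta\le\mu_n}\eta^{1/\theta-2}.$$
In the three cases for $\theta$, the last term is $O(\mu_n^{-2})$, $O(\mu_n^{-2}\log n)$ and $O(\mu_n^{-1/\theta}n^{2-1/\theta})$ respectively. In each case the total is $O(n)$. Finally, $\sum_jn_j\le2N$. ∎

## 4. Regularity

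Since $\Phi$ is bi-Lipschitz and piecewise smooth, there is $c_0\in(0,\frac12]$ with the following property. If $z\notin\mathcal V$ lies on an edge of $\Phi(\mathcal T_0)$, then $B(z,c_0\rho(z))$ meets no other edge. Within this disc, the edge is a graph over its tangent at $z$, with slope at most $1/10$ and with uniform bounds on each derivative.

Fix $j\ge0$, and put $R=2^{-j}$ and $r=c_0R/16$. Let $Z_j$ be a maximal $r/4$-separated subset of $\Gamma\cap\{R/4\le\rho\le2R\}$. Then $\#Z_j\le C$, and
$$\{x\in S_j:d(x)<r/4\}\subset\bigcup_{z\in Z_j}B(z,r/2).\tag{3}$$

For $z\in Z_j$, rescale $B(z,4r)\subset B(z,c_0\rho(z))$ to $B_4=B(0,4)$. Let $\tilde u(x)=u(z+rx)$ minus its mean on $B_4$. The rescaled arc $\tilde\gamma$ splits $B_2$ into two uniformly Lipschitz domains $B_2^\pm$. On $B_1$, the function $\tilde d(x)=d(z+rx)/r\le1$ is the distance to $\tilde\gamma$.

**Lemma 6.** Let $\|q\|_s\le1$ and $t=s+3/2$. The following hold uniformly in $j$ and $z$.

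(a) $\|\nabla u\|_{L^3(\Omega)}\lesssim1$, and $|D^iu|\lesssim d^{1/3-i}$ for each $i\ge1$.

(b) There are $u^\pm\in H^t(\mathbb R^2)$, equal to $\tilde u$ on $B_2^\pm$, with $\|u^\pm\|_{H^t}\lesssim R^{1/3}$.

(c) $\|\tilde d^{(i-t)_+}D^i\tilde u\|_{L^2(B_1\setminus\tilde\gamma)}\lesssim R^{1/3}$ for each $i\ge1$.

*Proof.* (a) The trace maps $W_0^{1,3/2}(\Omega)$ into $L^2(\Gamma)$, so $q\delta_\Gamma\in W^{-1,3}(\Omega)$. On a planar Lipschitz domain, $\Delta:W_0^{1,3}\to W^{-1,3}$ is an isomorphism [16, Theorem 0.5]. This proves the first bound. By Hölder's inequality,
$$\|\nabla u\|_{L^2(\Omega\cap B(x,a))}\lesssim a^{1/3}\qquad\text{for all }x\text{ and }a>0.\tag{4}$$

Next, $u$ extends harmonically to $B(x,c_0d(x)/3)$. Indeed, if this disc contains a point $x'\in\partial\Omega$, then it lies in $B(x',c_0\rho(x'))$, where odd reflection applies. Interior estimates and (4) give the second bound.

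(b) In $B_4$ we have $-\Delta\tilde u=\tilde q\delta_{\tilde\gamma}$ with $\tilde q(x)=rq(z+rx)$. Scaling and (4) give $\|\tilde q\|_{H^s}\lesssim R^{1/2}$ and $\|\tilde u\|_{H^1(B_4)}\lesssim R^{1/3}$.

Parametrize $\tilde\gamma$ by arclength. For a function $p$ on $\mathbb R$, let $Sp\in H_0^1(B_4)$ solve $-\Delta Sp=p\delta_{\tilde\gamma}$. By the trace theorem, $S:H^{-1/2}(\mathbb R)\to H^1(B_4)$ is bounded. Local regularity for transmission problems across a smooth curve [17, Theorem 4.20] gives, for integers $\ell\ge0$,
$$\|Sp\|_{H^{\ell+2}(B_2^\pm)}\lesssim\|Sp\|_{H^1(B_4)}+\|p\|_{H^{\ell+1/2}}.$$
The constant is uniform, because the derivatives of the rescaled graphs are uniformly bounded.

Compose with Stein's extension operator on $B_2^\pm$ and interpolate. This gives bounded maps $H^s(\mathbb R)\to H^t(\mathbb R^2)$. Apply them to an $H^s$ extension of $\tilde q$. The remainder $\tilde u-S\tilde q$ is harmonic in $B_4$, so (b) follows.

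(c) Write $t=\ell+\beta$ with $\ell$ an integer and $0\le\beta<1$. For $i\le\ell$, use (b). For $i>\ell$, let $g$ be a derivative of $\tilde u$ of order $\ell$. It is harmonic in $B^x=B(x,\tilde d(x)/2)$, which lies in $B_2^+$ or $B_2^-$ for $x\in B_1\setminus\tilde\gamma$. If $\beta>0$, interior estimates for $g-g(x)$ give
$$\tilde d(x)^{2(i-t)}|D^{i-\ell}g(x)|^2\lesssim\int_{B^x}\frac{|g(y)-g(x)|^2}{|x-y|^{2+2\beta}}\,dy.$$
Integrate in $x$ and use (b). If $\beta=0$, bound the left side by $C\tilde d(x)^{-2}\int_{B^x}|g|^2$ and use Fubini's theorem. ∎

## 5. Proof of Theorem 1

Let $\|q\|_s\le1$. If $s>(3m-2)/4$, we may lower $s$ to this value without changing the mesh or the rate. We may thus assume that
$$m+1-t=m\theta>0 .$$

**Reduction to single elements.** For finite $k$, interpolation estimates give $|D^i(\Phi_N-\Phi)|\lesssim h_T^{k+1-i}$ on $T$ for $0\le i\le k+1$. Also $\Phi_N=\mathrm{id}$ on $\partial\Omega$, and $\max h_T\to0$. So for large $N$, the map $\Phi_N$, extended by the identity, is a small Lipschitz perturbation of $\Phi$.

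It follows that $\Phi_N$ is uniformly bi-Lipschitz and maps $\Omega$ onto itself. Its elementwise derivatives up to order $m+1$ are uniformly bounded, and
$$\omega_T:=\Phi_N(T)\subset B(x_T,2h_T).$$

We use Veeser's theorem [18]. On a shape-regular conforming mesh of a Lipschitz polygon, the best error in the $H^1$ seminorm of an $H_0^1$ function by conforming $P_m$ elements is at most a constant times the $\ell^2$ sum of the elementwise best errors. Together with Céa's lemma, this gives
$$\|u-u_N\|_{H^1}^2\lesssim\sum_Te_T^2,\qquad e_T=\inf_{p\in P_m}\|\nabla(u\circ\Phi_N-p)\|_{L^2(T)}.$$
For any $v$ smooth on $\omega_T$, the Bramble–Hilbert lemma and the chain rule give
$$e_T\lesssim\|\nabla(u-v)\|_{L^2(\omega_T)}+h_T^m\sum_{i=1}^{m+1}\|D^iv\|_{L^2(\omega_T)}.\tag{5}$$
Since $r\le1$, (5) remains valid when its right side is computed in the rescaled variables of Section 4.

Call $T$ a *core* element if $\rho(x_T)\le2^{-J}$. Otherwise $x_T\in S_j$ for some $j<J$, and we write $R=2^{-j}$ and $n=n_j$. Call $T$ *near* if $d(x_T)\le R/n$, and *far* if not.

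**Core elements.** These lie in $\{\rho\le2^{1-J}\}$. By (4), and by (5) with $v=0$,
$$\Big(\sum_{\rm core}e_T^2\Big)^{1/2}\lesssim2^{-J/3}\le N^{-m/2}.\tag{6}$$

**Near elements in $S_j$.** Here $h_T\le R/(10n)$. By (3), each $\omega_T$ lies in $B(z,r)$ for some $z\in Z_j$. Fix $z$ and rescale. Let $v^\pm$ be the Fourier truncation of $u^\pm$ to frequencies at most $n$. Since $1\le t\le m+1$,
$$\|\nabla(u^\pm-v^\pm)\|_{L^2}+n^{-m}\|v^\pm\|_{H^{m+1}}\lesssim R^{1/3}n^{1-t}.$$

The exact element $\Phi(T)$ lies on one side of the arc. Use the corresponding $v^\pm$ in (5). On the rescaled $\omega_T$ we have $\tilde u=u^\pm$, except on the part that crosses the arc. That part is empty if $\Phi_N=\Phi$. Otherwise it lies in the strip
$$\Sigma=\{x\in B_1:\tilde d(x)\le Cn^{-k-1}\}.$$
The sets $\omega_T$ do not overlap, so it remains to bound $\|\nabla u^\pm\|_{L^2(\Sigma)}$.

- If $s>0$, then $\nabla u^\pm\in H^{1/2+s}(\mathbb R^2)$. The trace theorem on translates of $\tilde\gamma$ gives the bound $CR^{1/3}n^{-(k+1)/2}$.
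- If $s=0$, the embedding $H^{1/2}(\mathbb R^2)\subset L^4$ gives the bound $CR^{1/3}|\Sigma|^{1/4}\lesssim R^{1/3}n^{-1/2}$, because $k\ge1$.

In both cases,
$$\Big(\sum_{{\rm near},\,j}e_T^2\Big)^{1/2}\lesssim R^{1/3}\big(n^{-s-1/2}+n^{-(k+1)/2}\big).\tag{7}$$
The proof of (7) used only $t\le m+1$, and not the value of $\theta$.

**Far elements in $S_j$.** Here $10h_T\le d(x_T)$. Hence on $\omega_T$ we have $d\simeq d(x_T)$ and $h_T\lesssim R\mu_n(d/R)^\theta$. Use (5) with $v=u$.

If $d(x_T)\ge r/4$, Lemma 6(a) gives $e_T\lesssim\mu_n^mR^{-2/3}|\omega_T|^{1/2}$. These elements have total area $O(R^2)$.

The other far elements lie in the discs $B(z,r)$, $z\in Z_j$. After rescaling, their contribution to the $\ell^2$ sum is at most
$$C\mu_n^m\sum_{i=1}^{m+1}\|\tilde d^{\,m\theta}D^i\tilde u\|_{L^2(B_1\setminus\tilde\gamma)}$$
for each $z$. Since $m\theta\ge(i-t)_+$, Lemma 6(c) applies. Thus
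$$\Big(\sum_{{\rm far},\,j}e_T^2\Big)^{1/2}\lesssim R^{1/3}\mu_n^m.\tag{8}$$

**Summation.** By (1), $n^{-s-1/2}=n^{m(\theta-1)}\le\mu_n^m$. Combining (1) with (6)–(8) gives
$$\sum_Te_T^2\lesssim N^{-m}+\sum_{j\ge0}2^{-2j/3}\Big((1+j)^{2m}\mu_N^{2m}+(1+j)^{2k+2}N^{-k-1}\Big).$$
The last term is omitted when $\Phi_N=\Phi$. The series converges, and Theorem 1 follows. ∎

## 6. Proof of Theorem 2

Identify $\mathbb R^2$ with $\mathbb C$. The next lemma shows that stretching the elements does not help to approximate a harmonic function.

**Lemma 7.** There are $\alpha\in(0,\frac14)$ and $c>0$, depending only on $m$ and $\Lambda$, with the following property. Let $B\subset\Omega$ be a disc of radius $r\le1$. Suppose that $u=\operatorname{Re}F$ on $B$, where $F$ is holomorphic and, for some constant $A\ne0$,
$$|F^{(m+1)}-A|\le\alpha|A|,\qquad|F^{(i)}|\le\alpha|A|\quad(1\le i\le m).\tag{9}$$
If an approximant $v$ has exactly $n$ cells contained in $B$, then
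$$\int_B|\nabla(u-v)|^2\ge c|A|^2r^{2m+2}(1+n)^{-m}.$$

*Proof.* Let $\omega=\Theta(T)$ be any cell, and put $r_\omega=\min(r,\operatorname{diam}\omega)$. By repeated midpoint subdivision, cut $T$ into congruent triangles $T'$ of diameter $\ell$, where
$$\alpha r_\omega/(2\Lambda)\le\ell\le\alpha r_\omega/\Lambda.$$
Consider a $T'$ whose image meets the concentric disc $\frac12B$. This image lies in $B$.

Let $\xi$ be a unit vector along a longest edge of $T'$, and let $M$ be the value of $D\Theta$ at some point of $T'$. Then $|D\Theta-M|\le\alpha$ on $T'$. For any unit vector $\xi'$, the chain rule and (9) give
$$\partial_\xi^m\partial_{\xi'}(u\circ\Theta)=\operatorname{Re}\big[A(M\xi)^m(M\xi')\big]+O(\alpha|A|)\quad\text{on }T'.$$
Since $M$ is invertible, we can choose $\xi'$ so that the bracket is real and positive. It is then at least $\Lambda^{-m-1}|A|$. For small $\alpha$, the function $g=\partial_{\xi'}((u-v)\circ\Theta)$ therefore satisfies $\partial_\xi^mg\ge c|A|$ on $T'$.

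Let $T''$ be the half-size copy of $T'$ at the initial vertex of the chosen edge. Then $T''+a\xi\subset T'$ for $0\le a\le\ell/2$. The $m$-th forward difference of $g$ with step $\ell\xi/(2m)$ is at least $c|A|\ell^m$ on $T''$. Its $L^2(T'')$ norm is at most $2^m\|g\|_{L^2(T')}$. Hence $\|g\|^2_{L^2(T')}\gtrsim|A|^2\ell^{2m}|T'|$. Summing over $T'$ gives
$$\int_{\omega\cap B}|\nabla(u-v)|^2\gtrsim|A|^2r_\omega^{2m}\,|\omega\cap\tfrac12B|.\tag{10}$$

Cells that meet $\frac12B$ and have diameter less than $r/(4\sqrt{1+n})$ are contained in $B$. There are at most $n$ of them, so their total area is at most $\pi r^2/16$. The other cells cover at least three quarters of $\frac12B$. Sum (10) over these cells. ∎

**Construction of the densities.** Assume for now that $s\le(m-1)/2$, so that $1\le m-s\le m$.

Choose an interior point $z_0$ of $\gamma_1$, and a smooth Jordan domain $D\Subset\Omega$ whose boundary contains a subarc of $\gamma_1$ around $z_0$. Let $\varphi$ map $D$ conformally onto the unit disc. By Kellogg's theorem, it extends to a smooth diffeomorphism of the closures. Let $\chi$ be a smooth cutoff supported in the common subarc and equal to $1$ near $z_0$.

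Let $\lambda\ge2m+4$ be an integer, to be fixed below. Given numbers $0\le a_l\le1$ with $\sum a_l^2\lesssim1$, consider the lacunary series
$$G(\zeta)=\sum_{l\ge1}a_l\lambda^{-l(s+1)}\zeta^{\lambda^l}.$$
Let $U\in H_0^1(\Omega)$ equal $\operatorname{Re}G\circ\varphi$ in $D$ and be harmonic in $\Omega\setminus\overline D$. Its trace is bounded in $H^{s+1}(\partial D)$. The Dirichlet-to-Neumann maps on a smooth curve have order one, so $-\Delta U=\psi\delta_{\partial D}$ with $\|\psi\|_{H^s(\partial D)}\lesssim1$.

Take $q=\chi\psi$, extended by zero. Then $\|q\|_s\lesssim1$. The difference $u-U$ is bounded in $H^1$ and harmonic in a fixed disc $B(z_0,2r_0)$. So on $D_0=D\cap B(z_0,r_0)$,
$$u=\operatorname{Re}F,\qquad F=G\circ\varphi+E,$$
where $E$ is holomorphic and $|E^{(i)}|\le C_i$ for $i\ge1$.

**Estimates at one scale.** Call $j$ *dominant* if $a_j\ge1/j$ and $a_l\le2^{|l-j|}a_j$ for all $l$. Fix a dominant $j$ and put $b_j=a_j\lambda^{j(m-s)}$.

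Let $\lambda^{-j}\le1-|\zeta|\le2\lambda^{-j}$. For $i\le m+2$, the $l$-th term of $G^{(i)}(\zeta)$ has modulus at most
$$2^{m+2}a_l\lambda^{l(i-s-1)}\exp(-\lambda^{l-j}).\tag{11}$$
The $j$-th term of $G^{(m+1)}(\zeta)$ has modulus at least $2^{-m-1}e^{-4}b_j$. By (11), the other terms total at most
$$2^{m+2}b_j\sum_{\nu\ge1}\big[(2/\lambda)^\nu+(2\lambda^m)^\nu e^{-\lambda^\nu}\big].$$
Fix $\lambda$ so large that this is at most half of the lower bound. Then $|G^{(m+1)}|\simeq b_j$. Estimate (11) also gives $|G^{(m+2)}|\lesssim\lambda^jb_j$ and
$$|G^{(i)}|\lesssim j\lambda^{j(m-s-1)}\le j^2\lambda^{-j}b_j\qquad(1\le i\le m).$$

Since $j^2\lambda^{-j}b_j\ge1$, the same bounds hold for $F$, for all sufficiently large dominant $j$, on the layer
$$L_j=\{z\in D_0:\lambda^{-j}\le1-|\varphi(z)|\le2\lambda^{-j}\}.$$
The layers are disjoint. For a small fixed $\kappa>0$ and large $j$, the layer $L_j$ contains $M_j\simeq\lambda^j$ disjoint discs of radius $\kappa\lambda^{-j}$. By the bounds above, there is a fixed $j_0$ such that (9) holds on each of these discs whenever $j\ge j_0$ is dominant. Here $A$ is the value of $F^{(m+1)}$ at the centre, so $|A|\simeq b_j$.

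Let $v$ be an $N$-cell approximant, and let $N_j$ count its cells contained in the discs of $L_j$. Then $\sum N_j\le N$. By Lemma 7 and convexity, $L_j$ contributes at least
$$c\,b_j^2\lambda^{-j(2m+2)}M_j(1+N_j/M_j)^{-m}$$
to the squared error. Therefore
$$\|\nabla(u-v)\|_{L^2}^2\gtrsim\sum_{j\ge j_0\text{ dominant}}a_j^2\,\lambda^{j(m-2s-1)}(\lambda^j+N_j)^{-m}.\tag{12}$$

**Proof of (a) and (b).** Let $K=\lfloor\log_\lambda N\rfloor$. In each case we divide $q$ by a constant at the end.

If $2s+1<m$, take $a_K=1$ and all other $a_l=0$. Then (12) gives $\sigma_N(u)^2\gtrsim N^{-2s-1}$.

If $2s+1=m$, take $a_l=K^{-1/2}$ for $l\le K$, and $a_l=0$ otherwise. Every $j\in(K/2,K]$ is dominant, and $\sum_{K/2<j\le K}(\lambda^j+N_j)\le3N$. By (12) and convexity,
$$\sigma_N(u)^2\gtrsim a_K^2\,K\,(K/N)^m=(K/N)^m.$$

For (b), take instead $a_l=l^{-1/2}/\log(l+2)$. This sequence is decreasing and square summable, and all large $j$ are dominant. The same argument gives
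$$\sigma_N(u)^2\gtrsim(K/N)^m/\log^2(K+2).$$

If $2s+1>m$, run the construction with $(m-1)/2$ in place of $s$, with $a_{j_0}=1$ and all other $a_l=0$. Then $G$ is a polynomial, so $q$ is a fixed smooth function. By (12), $\sigma_N(u)^2\gtrsim N^{-m}$.

**Proof of (c).** In suitable coordinates, a compact subarc of $\Gamma\setminus\mathcal V$ is a graph $y=f(x)$, $x\in[0,b]$, with $|f'|\le1$ and $|f''|\ge c$. By Lemma 6(b) with large $s$, the derivative $\partial_yu$ is Lipschitz up to this subarc from each side. Its jump has modulus $(1+f'^2)^{-1/2}\ge\frac12$.

For $\beta>0$, consider the segments $Y_x=\{x\}\times[f(x)-\beta,f(x)+\beta]$. Since $|f''|\ge c$, a given line meets $Y_x$ only for a set of $x$ of measure $O(\sqrt\beta)$, uniformly in the line. The edges of $N$ triangles lie on at most $3N$ lines. Take $\beta=c'N^{-2}$ with $c'$ small. Then $Y_x$ lies inside a single triangle for a set of $x$ of measure at least $b/2$.

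On such a segment, $\partial_yv$ is a polynomial of degree less than $m$. The function $\partial_yu$ is within $O(\beta)$ of a step function with a jump of at least $\frac12$ at the midpoint. Scaling to $[-1,1]$ shows that $\int_{Y_x}|\partial_y(u-v)|^2dy\gtrsim\beta$. Integrating in $x$ gives $\|\nabla(u-v)\|_{L^2}^2\gtrsim N^{-2}$. ∎

## 7. Proof of Theorem 3

Put $\tau=2/(m+1)$. Now $t=m/2+1$. We first show that
$$\int_{\Omega\setminus\Gamma}|D^iu|^\tau<\infty\qquad(1\le i\le m).\tag{13}$$
On a rescaled disc, Hölder's inequality gives
$$\int_{B_1\setminus\tilde\gamma}|D^i\tilde u|^\tau\le\|\tilde d^{(i-t)_+}D^i\tilde u\|_{L^2(B_1\setminus\tilde\gamma)}^\tau\Big(\int_{B_1}\tilde d^{-2(i-t)_+/m}\Big)^{1-\tau/2}.$$
The last integral is uniformly bounded, because $2(i-t)_+/m<1$. By (3) and Lemma 6, the shell $S_j$ contributes $O(R^{2+\tau(1/3-i)})=O(R^{\tau/3})$. These contributions are summable, which proves (13).

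Off $\Gamma$ we can write locally $u=\operatorname{Re}F$, and $|D^iu|$ is a constant multiple of $|F^{(i)}|$. In particular, $|D^iu|^\tau$ is subharmonic.

**Proof of (a).** The function $W=\sum_{i=1}^{m+1}|D^iu|^\tau$ is integrable. Put
$$W^*(x)=\sup\{W(y):y\in\Omega,\ |y-x|\le d(x)/2\}.$$
Apply the sub-mean value inequality on $B(y,c_0d(y)/3)$, reflecting at $\partial\Omega$ as in Lemma 6. This gives
$$W^*(x)\lesssim d(x)^{-2}\int_{\Omega\cap B(x,3d(x)/4)}W.$$
By Fubini's theorem, $W^*\in L^1(\Omega)$.

Run Section 3 with $\theta=\frac14$ and $\mu_n=n^{-1/2}$. In addition to (2), mark $T$ whenever
$$10h_T\le d(x_T)\quad\text{and}\quad h_T^2\sup_{\Omega\cap B(x_T,2h_T)}W>1/N.\tag{14}$$
If (14) holds, then $h_T^{-2}<NW^*(x)$ for every $x\in\Phi(T)$. Summing a geometric series over the generations, the number of triangles satisfying (14) is at most
$$C\int_\Omega\sum_{T\text{ satisfying }(14)}h_T^{-2}\mathbf 1_{\Phi(T)}\lesssim N\int_\Omega W^*.$$
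Together with Lemma 5, this shows that the final mesh has $O(N)$ triangles.

By (6) and (7), the core and near elements contribute $O(N^{-m})$ to $\sum e_T^2$. A far element satisfies the first condition in (14), so it violates the second. By (5),
$$e_T\lesssim\big(h_T^2\sup_{\omega_T}W\big)^{(m+1)/2}\le N^{-(m+1)/2}.$$
The far elements therefore also contribute $O(N^{-m})$.

**Proof of (b).** Let $\mathcal O\subset\Omega\setminus\Gamma$ be the open set where $|F^{(i)}|<\alpha|F^{(m+1)}|$ for all $1\le i\le m$. By (13) and $I(u)=\infty$, we have $\int_{\mathcal O}|F^{(m+1)}|^\tau=\infty$.

Every point of $\mathcal O$ is the centre of arbitrarily small discs satisfying (9). By Vitali's covering theorem, for any $X>0$ there are finitely many disjoint such discs, say $M$ of them, with
$$\sum_\nu\beta_\nu^\tau\ge X,\qquad\beta_\nu=|A_\nu|r_\nu^{m+1}.$$
Suppose an $N$-cell approximant $v$ has $n_\nu$ cells in the $\nu$-th disc. Hölder's inequality and Lemma 7 give
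$$X^{m+1}\le\Big(\sum_\nu\beta_\nu^2(1+n_\nu)^{-m}\Big)\Big(\sum_\nu(1+n_\nu)\Big)^m\lesssim\|\nabla(u-v)\|_{L^2}^2(M+N)^m.$$
Hence $\liminf N^m\sigma_N(u)^2\gtrsim X^{m+1}$. Since $X$ is arbitrary, (b) follows.

Finally, let $\Gamma\Subset\Omega$. Then $u$ differs from the potential
$$U(z)=-\frac1{2\pi}\int_\Gamma q(\zeta)\log|z-\zeta|\,ds(\zeta)\tag{15}$$
by a function harmonic in $\Omega$. The derivative $\partial_z^{m+1}U$ is a nonzero multiple of the integral in the theorem. Outside a neighbourhood of $\Gamma$ that integral is bounded, and $|D^{m+1}u|^\tau\lesssim\rho^{\tau/3-2}$ is integrable. This proves the last assertion. ∎

## 8. Proof of Theorem 4

The area estimate in Lemma 5 holds for Lipschitz graphs, so $\#\mathcal T_N\le CN$. The proof of Lemma 6(a) is also unchanged, provided $c_0<\operatorname{dist}(\Gamma,\partial\Omega)$. By linearity, assume that $\|q\|_{L^2}\le1$ and that $q$ is supported on one of the graphs $\gamma$. Let $d_\gamma=\operatorname{dist}(\cdot,\gamma)$, so that $d_\gamma\ge d$.

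We use the $L^2$ theory of the Cauchy integral [19, 20]. If $\gamma'$ is a Lipschitz graph over $\mathbb R$ and $f(z)=\int_{\gamma'}q(\zeta)(z-\zeta)^{-1}ds$, then
$$\int_{\mathbb C\setminus\gamma'}\operatorname{dist}(z,\gamma')|f'(z)|^2\,dA+\sup_{y\ne0}\|f(\cdot+iy)\|^2_{L^2(\gamma')}\lesssim\|q\|^2_{L^2(\gamma')}.$$
Apply this to the two extensions of $\gamma$ by rays of slope $1$ and by rays of slope $-1$. The sum of the distances to these extensions is at least $c\,d_\gamma$. Using interior estimates, we find that the potential (15) satisfies
$$\int_{\Omega\setminus\gamma}d_\gamma^{2m-1}|D^{m+1}U|^2\lesssim1,\qquad\int_{\{d_\gamma\le a\}}|\nabla U|^2\lesssim a.\tag{16}$$

Fix a neighbourhood $\Omega'\Subset\Omega$ of $\Gamma$. If $x_T\notin\Omega'$, then $d(x_T)\simeq\rho(x_T)$. These elements are handled by (6) and by the first case in the proof of (8). Both arguments use only Lemma 6(a).

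For the other elements, (1) and the definition of $h$ give
$$10h_T\le\max\big\{3/N,\ \min\big(d_\gamma(x_T),\,C\mu_Nd_\gamma(x_T)^\theta\big)\big\},\qquad m\theta=m-\tfrac12.$$
The function $u-U$ is harmonic in $\Omega$ with bounded energy. It therefore contributes $O(\mu_N^m)$ to the $\ell^2$ sum of their local errors.

It remains to approximate $U$. Elements with $d_\gamma(x_T)<3/N$ lie in $\{d_\gamma\le4/N\}$. By the second bound in (16), they contribute $O(N^{-1/2})$. On each remaining element, $d_\gamma\simeq d_\gamma(x_T)$ and, by (1), $h_T\lesssim\mu_Nd_\gamma^\theta$. By the Bramble–Hilbert lemma and the first bound in (16), these elements contribute $O(\mu_N^m)$.

Since $N^{-1/2}\le\mu_N^m=\varepsilon_{m,0}(N)$, Veeser's theorem and Céa's lemma complete the proof. ∎
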